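# A short proof of the Ghilli–Marchi convergence rate, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilli and Marchi proved the rate $(\varepsilon|\log\varepsilon|)^{\beta/2}$ for singular perturbations of fully nonlinear elliptic equations with a fast operator of Ornstein–Uhlenbeck type and a $\beta$-Hölder source. We give a proof consisting of one elementary lemma on the fast diffusion and one comparison with an explicit pair of barriers. It yields the better rate $\varepsilon^{\beta/2}$. Two complements show that three of the original hypotheses can be dropped and that this rate is optimal.

## 1. Introduction

### The problem

For $0<\varepsilon\le1$, consider

$$
u^\varepsilon+H(x,D_xu^\varepsilon,D_x^2u^\varepsilon)+\varepsilon^{-1}\mathcal Lu^\varepsilon+f(x,y)=0\qquad\text{in }\mathbb R^n\times\mathbb R^m, \tag{1}
$$

where $\mathcal L=-\operatorname{tr}(\tau(y)\tau(y)^TD_y^2)+(\alpha y+b(y))\cdot D_y$. The effective equation is

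$$
u+H(x,Du,D^2u)+\lambda(x)=0\quad\text{in }\mathbb R^n,\qquad \lambda(x)=\int f(x,y)\,\mu(dy). \tag{2}
$$

Here $\mu$ is the invariant probability measure of the diffusion generated by $-\mathcal L$. Throughout, $u^\varepsilon$ and $u$ are bounded viscosity solutions of (1) and (2).

The standing assumptions of Ghilli and Marchi [GM] are the following.

- **(C)** Comparison holds for (1): a bounded viscosity subsolution lies below every bounded viscosity supersolution.
- **(L)** We have $\alpha>0$. The vector field $b$ and the $m\times m$ matrix field $\tau$ are bounded and Lipschitz, with constants $L_b$ and $L_\tau$ (the latter in operator norm). The matrix $\tau\tau^T$ is uniformly positive definite.
- **(H)** $H$ is degenerate elliptic, $H(x,0,0)\le C_H$, and
$$|H(x,p,X)-H(x',p',X')|\le C_H(|p-p'|+|X-X'|)+C_H|x-x'|(1+|p|+|X|).$$
- **(F)** $f$ is bounded and continuous.

Their main theorem has four more hypotheses. Fix $\beta,\gamma\in(0,1]$ and write
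$$\omega(y,z)=|y-z|^\gamma\big(1+\log(1+|y|^2)+\log(1+|z|^2)\big).$$

- **(H1)** $|f(x,y)-f(x,z)|\le C_2\,\omega(y,z)$.
- **(H2)** $\alpha>L_b+(m+2-\gamma)L_\tau^2$.
- **(H3)** $|f(x,y)-f(x',y)-f(x,z)+f(x',z)|\le C_3|x-x'|^\beta\omega(y,z)$.
- **(H4)** $|f(x,y)-f(x',y)|\le C_3|x-x'|^\beta$.

### Previous results

Under these hypotheses, [GM, Theorem 3.7] states that for every compact $\mathcal K\subset\mathbb R^m$ and all small $\varepsilon$,

$$
|u^\varepsilon(x,y)-u(x)|\le K_{\mathcal K}\,(\varepsilon|\log\varepsilon|)^{\beta/2}\qquad\text{on }\mathbb R^n\times\mathcal K. \tag{3}
$$

When $f$ is a product of bounded Lipschitz functions of $x$ and of $y$, [GM, Theorems 4.3 and 4.5] drop (H2). They give the rate $(\varepsilon|\log\varepsilon|)^{1/2}$, and the rate $\varepsilon|\log\varepsilon|$ if the $x$-factor is in $C_b^2$.

I know of no other proof of (3), and of no better estimate in this setting. Convergence without a rate is proved for related problems in [G, MMT, BK]. Rates for first-order equations appear in [CM]. For uncontrolled nondegenerate diffusions, which correspond to linear equations, Röckner, Sun and Xie [RSX] obtained the weak averaging rate $\varepsilon^{\beta/2}$.

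### What is new

The main contribution is a short proof of the following theorem, which implies (3) for all $\varepsilon\le e^{-1}$.

**Theorem 1.** *Assume (C), (L), (H), (F) and (H1)–(H4). There is a constant $K$ such that*

$$
|u^\varepsilon(x,y)-u(x)|\le K\big(\varepsilon^{\beta/2}+\varepsilon|y|^2\big)\qquad\text{for all }x\in\mathbb R^n,\ y\in\mathbb R^m,\ \varepsilon\in(0,1]. \tag{4}
$$

The proof in [GM] has four stages:

1. a weighted Hölder estimate, proved by doubling variables;
2. existence, $C^2$ regularity, growth and parameter dependence of the ergodic corrector;
3. an approximation of (2) by shaking the coefficients;
4. a two-step penalization, followed by a second doubling of variables and the theorem of sums.

We replace the first stage by a mean-square estimate from Itô's formula, and we do not need the other three. The reason is that the corrector depends only on $f$. Once $f$ is mollified in $x$, the corrector can be added directly to the nonsmooth solution $u$. We build it with the resolvent $(1+\varepsilon^{-1}\mathcal L)^{-1}$, and we use the same resolvent to absorb the error. This gives bounded barriers, to which hypothesis (C) applies. No elliptic regularity theory and no result of [GM] is used.

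The individual tools are known. Discounted correctors go back to [LPV], semigroup formulas for correctors are used in [PV], and synchronous coupling is classical. Mollification in the slow variable is used in [RSX].

Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 contain the two complements.

## 2. Proof of Theorem 1

The letter $C$ denotes constants depending only on the data, and $\mu(h)=\int h\,d\mu$. Put
$$V(y)=1+|y|^2,\qquad V_\varepsilon=\min(V,1/\varepsilon)\ge1.$$

### The fast resolvent

Let $Y^y$ solve
$$dY_t=-(\alpha Y_t+b(Y_t))\,dt+\sqrt2\,\tau(Y_t)\,dW_t,\qquad Y_0=y,$$
with the same Brownian motion $W$ for all $y$. The semigroup $P_th(y)=\mathbb E\,h(Y^y_t)$ has generator $-\mathcal L$.

Since $b$ and $\tau$ are bounded, $\mathcal LV\ge\alpha V-C$. For $\Delta_t=Y_t^y-Y_t^z$, the Itô drift of $|\Delta_t|^2$ is
$$-2\alpha|\Delta_t|^2-2\Delta_t\cdot\big(b(Y^y_t)-b(Y^z_t)\big)+2\|\tau(Y^y_t)-\tau(Y^z_t)\|_{\rm HS}^2\le-2\kappa|\Delta_t|^2,$$
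where $\kappa=\alpha-L_b-mL_\tau^2$ is positive by (H2). Itô's formula therefore gives

$$
P_tV\le e^{-\alpha t}V+C,\qquad \mathbb E|\Delta_t|^2\le e^{-2\kappa t}|y-z|^2. \tag{5}
$$

By the second bound, $P_t$ preserves $C_b(\mathbb R^m)$. By the first bound and invariance, $\mu(V\wedge N)\le\mu\big((e^{-\alpha t}V+C)\wedge N\big)$. Letting $t\to\infty$ and then $N\to\infty$ gives $\mu(V)\le C$.

Define
$$Rh=\int_0^\infty e^{-t}P_{t/\varepsilon}h\,dt,\qquad \|h\|_*=\|h\|_\infty+\sup_{y\ne z}\frac{|h(y)-h(z)|}{|y-z|^\gamma(1+|y|+|z|)}.$$
The number $Rh(y)$ is the average of $h$ against a probability measure, and $R$ preserves $C_b(\mathbb R^m)$. By (5),

$$
0\le RV_\varepsilon\le RV\le C(1+\varepsilon V). \tag{6}
$$

**Lemma.** *Let $h\in C_b(\mathbb R^m)$.*

*(a) The function $v=Rh$ is a viscosity solution of $v+\varepsilon^{-1}\mathcal Lv=h$.*

*(b) If $\mu(h)=0$, then $|Rh|\le C\varepsilon\|h\|_*V_\varepsilon$.*

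*Proof.* (a) Let $\psi\in C^2$ touch $v$ from below at $y_0$. After modifying $\psi$ away from $y_0$, we may assume that $\psi\le v$ everywhere and that $\psi$ is constant outside a compact set. By the semigroup property,
$$\psi(y_0)=v(y_0)\ge\int_0^te^{-s}P_{s/\varepsilon}h(y_0)\,ds+e^{-t}P_{t/\varepsilon}\psi(y_0),$$
with equality at $t=0$. Differentiating at $t=0$ gives $0\ge h-v-\varepsilon^{-1}\mathcal L\psi$ at $y_0$. This is the supersolution inequality. Replacing $h$ by $-h$ gives the subsolution inequality.

(b) By Cauchy–Schwarz, Jensen's inequality and (5),
$$
\begin{aligned}
|P_th(y)-P_th(z)|&\le\|h\|_*\big(\mathbb E|\Delta_t|^2\big)^{\gamma/2}\big(\mathbb E(1+|Y^y_t|+|Y^z_t|)^2\big)^{1/2}\\
&\le C\|h\|_*e^{-\gamma\kappa t}\big(V(y)+V(z)\big).
\end{aligned}
$$
Integrate in $z$ against $\mu$. Since $\mu(P_th)=0$ and $\mu(V)\le C$, we obtain

$$
|P_th|\le C\|h\|_*e^{-\gamma\kappa t}V. \tag{7}
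$$

Hence $|Rh|\le C\varepsilon\|h\|_*V$. Together with $|Rh|\le\|h\|_\infty$, this proves (b). ∎

### The corrector

Put $g=\lambda-f$, so that $\mu(g(x,\cdot))=0$. Since $\log(1+s^2)\le s$ for $s\ge0$, hypotheses (F), (H1), (H3) and (H4) give
$$\|g(x,\cdot)\|_*\le C,\qquad\|g(x,\cdot)-g(x',\cdot)\|_*\le C|x-x'|^\beta.$$

Let $r=\sqrt\varepsilon$, and let $g_r$ be the convolution of $g$, in $x$ only, with a standard even mollifier $\eta_r$ supported in $\{|\xi|\le r\}$. If $\partial$ is any $x$-derivative of order one or two, then
$$\partial g_r(x,\cdot)=\int\partial\eta_r(\xi)\,\big[g(x-\xi,\cdot)-g(x,\cdot)\big]\,d\xi.$$
So we have the usual bounds

$$
|g_r-g|\le Cr^\beta,\qquad\|g_r(x,\cdot)\|_*\le C,\qquad\|\partial g_r(x,\cdot)\|_*\le Cr^{\beta-2}. \tag{8}
$$

Both $g_r(x,\cdot)$ and $\partial g_r(x,\cdot)$ have $\mu$-mean zero.

Set $w(x,\cdot)=Rg_r(x,\cdot)$. This function is bounded, jointly continuous and smooth in $x$, and $\partial w=R\,\partial g_r$. By part (b) of the Lemma, (8) and $\varepsilon r^{\beta-2}=r^\beta$, there is a constant $A$, independent of $\varepsilon$, such that

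$$
|w|\le A\varepsilon V,\qquad |g_r-g|+C_H\big(|D_xw|+|D_x^2w|\big)\le Ar^\beta V_\varepsilon. \tag{9}
$$

### The barriers

Define the bounded functions
$$\Phi^\pm=w\pm Ar^\beta RV_\varepsilon=R\big(g_r\pm Ar^\beta V_\varepsilon\big).$$
We claim that $u+\Phi^+$ is a supersolution of (1). Let $\psi\in C^2$, and suppose that $u+\Phi^+-\psi$ has a local minimum at $(x_0,y_0)$.

First freeze $y=y_0$. Then $(\psi-\Phi^+)(\cdot,y_0)$ is a $C^2$ test function for $u$ in (2). The $x$-derivatives of $\Phi^+$ are those of $w$, so (H) gives, at $(x_0,y_0)$,
$$u+H(x_0,D_x\psi,D_x^2\psi)+\lambda\ge-C_H\big(|D_xw|+|D_x^2w|\big).$$

Next freeze $x=x_0$. Then $\psi(x_0,\cdot)$ is a test function for $\Phi^+(x_0,\cdot)$, and part (a) of the Lemma gives
$$\Phi^++\varepsilon^{-1}\mathcal L\psi\ge g_r+Ar^\beta V_\varepsilon.$$

Add the two inequalities, and use $f=\lambda-g$ and (9):
$$
\begin{aligned}
&u+\Phi^++H(x_0,D_x\psi,D_x^2\psi)+\varepsilon^{-1}\mathcal L\psi+f\\
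&\qquad\ge Ar^\beta V_\varepsilon+g_r-g-C_H\big(|D_xw|+|D_x^2w|\big)\ge0.
\end{aligned}
$$

This proves the claim. The same computation at a maximum point shows that $u+\Phi^-$ is a subsolution. By (C),
$$u+\Phi^-\le u^\varepsilon\le u+\Phi^+.$$
Finally, (6) and (9) give
$$|u^\varepsilon-u|\le|w|+Ar^\beta RV_\varepsilon\le K\big(\varepsilon^{\beta/2}+\varepsilon|y|^2\big).$$
Theorem 1 is proved. ∎

### Remarks

**1. The objects in the statement are well defined.** An invariant probability measure exists by (5) and the Krylov–Bogoliubov argument: the time averages of the laws of $Y^0_t$ are tight, and every limit point is invariant. It is unique by (7).

The function $\lambda$ is also the ergodic constant of the cell problem. Indeed, suppose $v\in C^2$ has logarithmic growth and $\mathcal Lv+f(x,\cdot)=c$. Itô's formula gives $P_1v-v=\int_0^1P_sf(x,\cdot)\,ds-c$. Integrating against $\mu$ gives $c=\lambda(x)$.

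The barrier computation also applies to any bounded semicontinuous subsolution $u_1$ and supersolution $u_2$ of (2). It gives $u_1+\Phi^-\le u_2+\Phi^+$, and letting $\varepsilon\to0$ proves comparison for (2). If $H(\cdot,0,0)$ is bounded, as the existence argument in [GM] requires, Perron's method [CIL, Section 4] with constant barriers then produces $u^\varepsilon$ and $u$.

**2. Large $|y|$.** A remark in [GM] records a finer dependence on $y$, which the same proof recovers. Put $\ell=1+\log V$. Combining (7) with $|P_th|\le\|h\|_\infty$ before integrating in $t$ gives $|Rh|\le C\varepsilon\|h\|_*\ell$. So we may replace $V_\varepsilon$ by $\min(\ell,1/\varepsilon)$ throughout.

By Jensen's inequality and (5), $P_t\ell\le C+(\ell-\alpha t)^+$. Hence $R\ell\le C(1+\varepsilon\ell^2)\le C(1+\varepsilon^2V)$, and
$$|u^\varepsilon-u|\le K\big(\varepsilon^{\beta/2}+\varepsilon\log(1+|y|^2)+\varepsilon^2|y|^2\big).$$

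## 3. First complement: (H1)–(H3) can be dropped

Section 2 did not use the nondegeneracy of $\tau$. If we use it, only regularity in $x$ matters. Write $C^\beta$ for $C_b^{0,\beta}$ when $0<\beta\le1$, and for $C_b^{1,\beta-1}$ when $1<\beta\le2$.

**Theorem 2.** *Assume (C), (L), (H) and (F). Let $\beta\in(0,2]$, and suppose that $\sup_y\|f(\cdot,y)\|_{C^\beta}<\infty$. Then (4) holds.*

This contains all three rate theorems of [GM], each without its logarithm. The proof combines a Lyapunov function with Harnack's inequality, a device familiar from ergodic control [ABG]. We use two textbook facts, valid because $\mathcal L$ is uniformly elliptic with Lipschitz coefficients.

- If $h$ is Lipschitz, the equation $v+\varepsilon^{-1}\mathcal Lv=h$ in a ball $B$, with continuous boundary data, has a solution in $C^2(B)\cap C(\overline B)$ [GT, Theorem 6.13].
- If $Z\in C^2$ satisfies $Z\ge0$ and $|\mathcal LZ|\le1$ in $B_{4\rho}$, then $\sup_{B_\rho}Z\le C_\rho(\inf_{B_\rho}Z+1)$ [GT, Theorems 9.20 and 9.22].

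*Proof.* The bounds (5) remain true, although $\kappa$ may now have either sign. Hence $\mu$ exists, $\mu(V)\le C$, and (6) and part (a) of the Lemma hold. The mollification bounds (8) hold with $\|\cdot\|_\infty$ in place of $\|\cdot\|_*$; for $\beta>1$ this uses that $\eta_r$ is even. It therefore suffices to prove part (b) with $\|h\|_\infty$ in place of $\|h\|_*$. That estimate also gives the uniqueness of $\mu$.

Let $|h|\le1$, and suppose first that $h$ is Lipschitz. On any ball, $v=Rh$ equals the classical solution with boundary values $v$, because by part (a) their difference has no positive maximum and no negative minimum. Thus each function $q=\pm v/(2\varepsilon)$ is bounded and $C^2$, and satisfies $|\mathcal Lq|\le1$.

Fix $\rho$ such that $\mathcal LV>1$ outside $B_\rho$, and let $M=\sup_{B_\rho}q$. The function $q-V$ attains its maximum. At a maximum point $\mathcal LV\le\mathcal Lq\le1$, so that point lies in $B_\rho$. Hence $q\le M+V$ everywhere.

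Apply Harnack's inequality to $Z=M+1+16\rho^2-q$, which is nonnegative in $B_{4\rho}$ and has infimum $1+16\rho^2$ on $B_\rho$. We get $M-q(0)\le C$, and so $q-q(0)\le CV$. Using both signs,
$$|Rh-Rh(0)|\le C\varepsilon V.$$
By bounded pointwise approximation, this extends to all continuous $h$ with $|h|\le1$.

If $\mu(h)=0$, then $\mu(Rh)=0$, and integration against $\mu$ gives $|Rh(0)|\le C\varepsilon$. Therefore $|Rh|\le\min(C\varepsilon V,1)\le C\varepsilon V_\varepsilon$. ∎

## 4. Second complement: the rate is optimal

**Theorem 3.** *For each $\beta\in(0,1]$ there are data with $n=m=1$, satisfying all the hypotheses of Theorem 1, such that*
$$\limsup_{\varepsilon\to0}\ \varepsilon^{-\beta/2}\sup_x|u^\varepsilon(x,0)-u(x)|>0.$$

*Proof.* **The data.** Take $H=-X^+=\min_{0\le a\le1}(-aX)$ and $\mathcal L=-\partial_y^2+y\partial_y$. Then $\mu$ is the standard Gaussian measure. Let $G$ be its distribution function. For $0<r\le1$, put
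$$c_r(x,y)=\cos\big(x/r+2\pi G(y)\big),\qquad F_r=-r^\beta\mathcal Lc_r.$$
Explicitly,
$$F_r=r^\beta\big(p_1(y)\cos(x/r)+p_2(y)\sin(x/r)\big),$$
where $p_1=-\mathcal L\cos(2\pi G)$ and $p_2=\mathcal L\sin(2\pi G)$ are bounded, Lipschitz and of $\mu$-mean zero.

Let $r_j=2^{-j}$. Choose points $x_j$ and 1-Lipschitz cutoffs $0\le\zeta_j\le1$ with disjoint supports, such that $\zeta_j=1$ on $\{|x-x_j|\le1/r_j\}$. Set
$$f(x,y)=\sum_j\zeta_j(x)F_{r_j}(x,y).$$
The functions $\zeta_jr_j^\beta e^{ix/r_j}$ are uniformly bounded, uniformly $\beta$-Hölder and disjointly supported. So (F) and (H1)–(H4) hold with $\gamma=1$. Condition (C) is the standard comparison principle for a Bellman equation with Lipschitz coefficients and a bounded uniformly continuous source; see [CIL] and [GM, Example 1]. Here $\lambda=0$ and $u=0$.

**A subsolution.** Let $\delta\in(0,1)$, and write $r=r_j$, $\varepsilon=\delta r^2$ and $c=c_r$. The constants below are independent of $\delta$ and $j$. Put
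$$a=\frac{1-c}2\in[0,1],\qquad k=-ac-\frac14=\frac{c^2-c}{2}-\frac14.$$
Under $\mu$, the variable $G(y)$ is uniform on $[0,1]$, so $k(x,\cdot)$ has mean zero for every $x$. Also $\|k(x,\cdot)\|_*\le C$ and $\|k_{xx}(x,\cdot)\|_*\le Cr^{-2}$. By the Lemma and the choice of $\zeta_j$, there is a constant $A$ such that
$$|Rk|\le A\varepsilon V,\qquad|(Rk)_{xx}|\le A\delta V_\varepsilon,\qquad|f-F_r|\le Ar^2(x-x_j)^2.$$

Let $T=1+\varepsilon^{-1}\mathcal L-a\,\partial_x^2$, and define
$$\varphi_1=\varepsilon(c-1),\qquad\varphi_2=\delta\big(\tfrac14+Rk\big)-A\delta^2RV_\varepsilon,\qquad\varphi_3=-Ar^2\big((x-x_j)^2+2\big).$$
These functions are continuous and smooth in $x$. They are $C^2$ in $y$, as shown in Section 3. Since $\varepsilon c_{xx}=-\delta c$,
$$T\varphi_1\le\mathcal Lc-\delta\big(k+\tfrac14\big),\qquad T\varphi_2\le\delta\big(k+\tfrac14\big),\qquad T\varphi_3\le-Ar^2(x-x_j)^2.$$
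Thus $\varphi=r^\beta(\varphi_1+\varphi_2)+\varphi_3$ satisfies $T\varphi+f\le0$.

Since $-X^+\le-aX$, freezing each variable in turn shows that $\varphi$ is a viscosity subsolution of (1). So is the bounded function $\max(\varphi,-\|f\|_\infty)$. By (C) and (6),
$$u^\varepsilon(x_j,0)\ge\varphi(x_j,0)\ge r^\beta\big(\delta/4-C\delta^2-C\varepsilon\big)-2Ar^2.$$
Fix $\delta$ with $C\delta\le1/8$. For all large $j$, the right side is at least $\delta r^\beta/16=\delta^{1-\beta/2}\varepsilon^{\beta/2}/16$. ∎
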